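# Ghost-free cosmological bounce and a sharp bound on the Kalb-Ramond field in generalized teleparallel gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

No trace of the Kalb-Ramond (KR) field has been seen, and a bounce in $F(T)$ gravity has been proposed as the reason. We turn this proposal into an optimal inequality, valid for every smooth Lagrangian with non-negative vacuum energy and no ghost graviton. For tetrads aligned with compact slices of constant $T$, and without any symmetry, a bounce into a nearly isotropic expansion requires a topology that admits positive scalar curvature. In a closed isotropic universe that bounces and later becomes nearly flat, the squared KR flux $Q$ obeys $Q\Lambda^2\le64$. With a standard thermal history since nucleosynthesis, the same argument gives $\Omega_{\rm KR}<10^{-74}$ today. Conversely, throughout the range $8<Q\Lambda^2<64$, where general relativity is singular, we construct geodesically complete bounces with arbitrarily large KR density. Their Lagrangians are smooth and single valued, and equal that of teleparallel general relativity for $T\ge0$. Their linear perturbations cross the bounce regularly, with no ghost or gradient instability. We also give a cubic Lagrangian with a closed-form bounce.

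## I. Introduction

The KR two-form belongs to the massless spectrum of closed strings [1]. It should have mattered in the early Universe, yet it has never been detected. Several mechanisms for its suppression have been studied in higher-curvature and braneworld gravity [2].

Nair and Arun [3] looked for the explanation in generalized teleparallel gravity. They prescribed two spatially flat bouncing scale factors, reconstructed a Lagrangian for each, and found that the KR density becomes negligible in the matter bounce. Their matter-bounce Lagrangian covers only a finite time around the bounce, and they did not examine perturbations. In this paper we ask what a bounce implies for the KR field when neither the scale factor nor the Lagrangian is prescribed, and whether such a bounce can be healthy.

Healthy bounces have been hard to obtain in this theory. Flat bounces exist at the background level [4,5], and those modelled on loop quantum cosmology need a two-valued Lagrangian [6]. Qiu, Tian and Bu [7], leaving the matter unperturbed, found that a flat bounce cannot be stable if $\dot F_T$ is continuous. Spatial curvature was included in Refs. [8,9]. The closest work is that of Skugoreva and Toporensky [8], who studied $T+f_0T^N$ with one fluid. They found curved bounces, but their phase portraits showed that for $w>-1/3$ these never reach a large universe of low curvature.

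In general relativity (GR), closed bounces that respect the null energy condition are well known, and Ref. [10] is a recent treatment. A version with a varying Planck mass appears in Ref. [11]. With KR flux and a cosmological constant $\Lambda$, GR has a bounce only below a maximal flux [12], which is $Q\Lambda^2=8$ in our notation.

We show that generalized teleparallel gravity raises this threshold to exactly $64$, while removing the upper limit on the KR density at the bounce. To our knowledge, the topological obstruction, the flux bound, and the existence of a KR-sourced $F(T)$ bounce with healthy linear perturbations and GR asymptotics are new.

In Sec. II we derive two Friedmann equations that hold without symmetry. In Sec. III we use them to restrict the topology and the flux. Section IV constructs the bounces, Sec. V treats their perturbations, and Sec. VI collects the results and their limitations.

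## II. Field equations of generalized teleparallel gravity

We use signature $(-+++)$, a tetrad $h^a{}_\alpha$ with vanishing spin connection, and the action

$$
S=-\frac1{2\kappa^2}\int d^4x\,h\,\mathcal F(T)-\frac1{12}\int d^4x\,h\,H_{\alpha\beta\sigma}H^{\alpha\beta\sigma}+S_m .\tag{1}
$$

The closed three-form $H_{\alpha\beta\sigma}$ is the KR field strength. Any other matter is in $S_m$, couples only to the metric, and has density $\rho_m\ge0$. Up to the normalization of the two-form, the first two terms are the action of Ref. [3], whose $F+\Lambda$ is our $-\mathcal F$. The teleparallel equivalent of GR (TEGR) is $\mathcal F=T+2\Lambda$.

The graviton kinetic term is proportional to $\mu\equiv\mathcal F_T$. Unless stated otherwise, $\mathcal F$ is smooth and single valued on an interval containing $T=0$, and

$$
\mu>0,\qquad \mathcal F_T(0)=1,\qquad \mathcal F(0)=2\Lambda\ge0 .\tag{2}
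$$

The middle condition only fixes the meaning of $\kappa$.

Let a tilde denote Levi-Civita quantities. Define $\Omega_{\sigma\alpha\beta}=h_{a\beta}\tilde\nabla_\sigma h^a{}_\alpha$, which is antisymmetric in its last two indices, and $v^\alpha=\Omega_\beta{}^{\alpha\beta}$. Flatness of the Weitzenböck connection gives

$$
\tilde R=-T+2\tilde\nabla_\alpha v^\alpha,\qquad T=-v_\alpha v^\alpha-\Omega_{\beta\alpha\sigma}\Omega^{\alpha\sigma\beta}.\tag{3}
$$

Consider a spacetime $I\times\Sigma$ with $T=T(t)$. The spacelike slices have lapse $N$, unit normal $n$, metric $\gamma_{ij}$, covariant derivative $D_i$, scalar curvature $R$ and extrinsic curvature $K_{ij}$. Put

$$
q=K^2-K_{ij}K^{ij},\qquad b_{ij}=h_{aj}\,\partial_i n^a,\qquad b=\gamma^{ij}b_{ij},
$$

where $n^a$ are the tetrad components of the normal. Then $\Omega_{ijn}=K_{ij}-b_{ij}$, so $v^\alpha n_\alpha=b-K$.

The first variation of $h\mathcal F$ equals that of $h(\mu T+V)$, with $\mu(t)$ and $V(t)=\mathcal F-T\mu$ held fixed. This is the unitary-gauge form of Ref. [13]. Using Eq. (3) and the Gauss-Codazzi decomposition of $\tilde R$, and integrating by parts, we find that the terms in $\dot\mu K$ cancel. The gravitational part of all sixteen field equations therefore follows from

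$$
2\kappa^2S_g=\int dt\,d^3x\,\sqrt\gamma\,\Big\{N\big[\mu(R-q)-V\big]-2\dot\mu\,b\Big\}.\tag{4}
$$

Only the last term depends on the local Lorentz frame. A rotation about $n$ leaves $n^a$ unchanged and gives the equation

$$
\dot\mu\,b_{[ij]}=0 .\tag{5}
$$

Suppose now that $n^a$ is constant on each slice, so that $b_{ij}=0$. Up to a Lorentz transformation depending only on $t$, the tetrad is then $(n,e_A)$, with the triad $e_A$ tangent to the slices. The last term of Eq. (4) drops out of the metric variations, and its variation under boosts gives $\dot\mu\,D_ie_A^i=0$.

We call a solution *aligned* if $b_{ij}=0$ and $D_ie_A^i=0$. The second condition follows from the first unless $\mu$ is constant on a time interval. The diagonal tetrad of Ref. [3] is aligned. So are the invariant tetrads of the closed Friedmann-Lemaître-Robertson-Walker (FLRW) universe [14] and of diagonal Bianchi IX metrics.

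For an aligned tetrad, write $J_j=\Omega_{njn}$. In an adapted orthonormal frame,

$$
-v_\alpha v^\alpha=K^2-J_jJ_j,\qquad
\Omega_{\beta\alpha\sigma}\Omega^{\alpha\sigma\beta}=\Omega_{ijk}\Omega_{jki}+K_{ij}K_{ij}-J_jJ_j .
$$

The terms containing $\Omega_{nij}$ vanish because $K_{ij}$ is symmetric. For a divergence-free triad, the three-dimensional version of Eq. (3) reads $R=\Omega_{ijk}\Omega_{jki}$. Hence

$$
T=q-R .\tag{6}
$$

Varying the lapse in Eq. (4) gives $\mu(q+R)-V=2\kappa^2\rho$, with $\rho=\rho_{\rm KR}+\rho_m$. Combining this with Eq. (6), we obtain at every point

$$
2\mu\,q=\mathcal F+2\kappa^2\rho,\tag{7}
$$

$$
2\mu R=\mathcal F-2T\mu+2\kappa^2\rho .\tag{8}
$$

The Hamiltonian constraint of GR fixes only $q+R$. Here the two terms are fixed separately.

## III. Kalb-Ramond flux through a bouncing universe

Take an aligned solution with $\Sigma$ closed, connected and oriented, and with $\Lambda+\kappa^2\rho>0$ everywhere. We use a very weak notion of a bounce: the expansion $K$ vanishes at some event.

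At that event $q\le0$, so Eq. (7) gives $\mathcal F(T)\le-2\kappa^2\rho<\mathcal F(0)$. Since $\mathcal F$ is increasing, a bounce has $T<0$. If $T$ is positive at any other time, there is a slice $\Sigma_*$ in between on which $T=0$. There Eq. (8) becomes

$$
R=\Lambda+\kappa^2\rho>0\qquad\text{everywhere on }\Sigma_* .\tag{9}
$$

The nonlinear part of the Lagrangian does not appear in this equation.

### A. Spatial topology

Suppose that at some time $q>0$ everywhere, as it is in a nearly isotropic expansion. If $\Sigma$ admits no metric of positive scalar curvature, then $R\le0$ at some point of that slice, and Eq. (6) gives $T>0$. A bounce would then lead to Eq. (9), which is a contradiction. We conclude:

*An aligned solution that has $q>0$ on one slice can bounce only if $\Sigma$ admits a metric of positive scalar curvature.*

The three-torus and closed hyperbolic manifolds admit no such metric [15]. They are therefore excluded for every Lagrangian obeying Eq. (2), however large the inhomogeneity near the would-be bounce. Topological restrictions of this kind are known under the null convergence condition [16], which we have not assumed.

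The real open FLRW tetrad is not aligned, but it is easily excluded. It has $T=6(H\pm1/a)^2\ge0$, while its constraint at $H=0$ is again $\mathcal F(T)=-2\kappa^2\rho$ [9].

### B. Bound on the flux

Write the pullback of the KR three-form to a slice as $f\,d{\rm vol}$. Because the form is closed,

$$
Q=\Big(\frac{\kappa}{2\pi^2}\int_\Sigma f\,d{\rm vol}\Big)^2\tag{10}
$$

is conserved. The energy density obeys $\rho_{\rm KR}\ge f^2/2$. For a homogeneous field on a sphere of radius $a$, we have $2\kappa^2\rho_{\rm KR}=Q/a^6$.

Let $\Lambda_*=\Lambda+\kappa^2\min_{\Sigma_*}\rho_m$. Equation (9) and the inequality of arithmetic and geometric means give

$$
2R\ \ge\ \Lambda_*+\Lambda_*+\kappa^2f^2\ \ge\ 3\,(\kappa\Lambda_*|f|)^{2/3}.
$$

Raising this to the power $3/2$ and integrating over $\Sigma_*$, we find

$$
Q\Lambda_*^2\le64\,\mathcal Y^2,\qquad \mathcal Y=\frac1{2\pi^2}\int_{\Sigma_*}\Big(\frac R6\Big)^{3/2}d{\rm vol}.\tag{11}
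$$

The number $\mathcal Y$ depends on the shape of the slice but not on its size, and it equals one for a round sphere. A Bianchi IX metric of volume $2\pi^2a^3$ has $R\le6/a^2$ [17], so $\mathcal Y\le1$. Thus:

*Every closed FLRW or diagonal Bianchi IX solution that bounces and has $T>0$ at some time satisfies*

$$
Q\Lambda^2\le Q\Lambda_*^2\le64 .\tag{12}
$$

### C. Present-day density

In the closed FLRW universe $T=6H^2(1-|\Omega_k|)$, where $|\Omega_k|=(aH)^{-2}$, so $T>0$ today. Define $\rho_c=3H^2/\kappa^2$ and $\rho_*=\Lambda_*/\kappa^2$. Since $\Omega_{\rm KR}=\rho_{\rm KR}/\rho_c=QH^4|\Omega_k|^3/6$, Eq. (12) becomes

$$
\Omega_{\rm KR}\le\frac{32}{27}\,|\Omega_k|^3\Big(\frac{\rho_c}{\rho_*}\Big)^2 .\tag{13}
$$

Choose $\Sigma_*$ to be the last slice with $T=0$. Since then $H$ has been positive, so $\rho_m$ has not increased, provided that it obeys the null energy condition. In the standard thermal history, $|\Omega_k|<1$ at all temperatures below $1$ MeV. The slice $\Sigma_*$ is therefore earlier, and $\rho_*>10^{-12}\,{\rm GeV}^4$. With $\rho_c<5\times10^{-47}\,{\rm GeV}^4$ and $|\Omega_k|<10^{-2}$ [18], we obtain

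$$
\Omega_{\rm KR}<10^{-74}.\tag{14}
$$

Requiring only that the KR field be subdominant at $1$ MeV gives a limit of order $10^{-24}$. A past bounce strengthens this by about fifty orders of magnitude, whatever the KR density was at the bounce itself.

## IV. Non-singular bounce with the Kalb-Ramond field as the only matter

We now set $\rho_m=0$ and write $y=a^{-2}$. For the FLRW tetrads with $k=0,1$, Eqs. (4), (6) and (7) give

$$
T=6(H^2-ky),\qquad 12\mu H^2-\mathcal F=Qy^3,\qquad \frac{d}{dt}(\mu H)=k\mu y-\tfrac12Qy^3 .\tag{15}
$$

These equations do not rely on Eq. (2). The KR pressure in them equals $\rho_{\rm KR}$, as energy conservation requires when $\rho_{\rm KR}\propto a^{-6}$. Reference [3] uses $a^2\rho_{\rm KR}$ instead.

For $k=0$, with a bounce at $t=0$ where $\mu$ is finite, the last equation gives $\mu H=-\frac Q2\int_0^ta^{-6}dt'$. Both scale factors of Ref. [3] then require $\mu<0$, that is, a ghost graviton. From here on we take $k=1$.

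In GR we have

$$
H^2=\frac\Lambda3-y+\frac{Qy^3}6 .\tag{16}
$$

The right side is smallest at $Qy^2=2$. A universe contracting from infinite size therefore bounces only if $Q\Lambda^2<8$. It does so at $Qy^2<2$, where $\kappa^2\rho_{\rm KR}<\Lambda/2$.

To go beyond this, we prescribe a smooth positive function $\mu(y)$ and define $P=(\mu H)^2$. With a prime denoting $d/dy$, Eq. (15) becomes

$$
P'=-\mu^2+\tfrac12\mu Qy^2,\qquad T=\frac{6P}{\mu^2}-6y,\qquad \mathcal F=\frac{12P}\mu-Qy^3 .\tag{17}
$$

Differentiating the last two expressions gives

$$
T'=-\frac{3(4\mu-Qy^2)}\mu-\frac{12P\mu'}{\mu^3},\qquad \frac{d\mathcal F}{dy}=\mu\,T' .\tag{18}
$$

Suppose that $P>0$ on $[0,y_b)$, that $P$ has a simple zero at $y_b$, and that $T'<0$ on $[0,y_b]$. Then Eq. (17) defines a smooth single-valued $\mathcal F(T)$, and Eq. (18) shows that $\mathcal F_T=\mu$.

The scale factor obeys $\dot a^2=W(a)$, with $W=a^2P/\mu^2$. We obtain it by solving $\ddot a=\frac12\,dW/da$ with $a(0)=y_b^{-1/2}$ and $\dot a(0)=0$. The solution is smooth and even in $t$. It exists for all times because $H$ is bounded, and it approaches de Sitter space at both ends. Its curvature is bounded. Since $a\ge a(0)$, the derivative of $t$ with respect to an affine parameter is bounded along each causal geodesic, so these geodesics are complete.

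### A. Bounce with an exact TEGR regime

Fix $\Lambda>0$ and $8<Q\Lambda^2<64$. We choose a smooth nondecreasing $\mu(y)$ in three steps.

*First step.* Start with $\mu=1$ and $P(0)=\Lambda/3$. Then $P$ is given by Eq. (16), and it is positive because $Q\Lambda^2>8$. Also,

$$
T=2\Lambda-12y+Qy^3,\qquad \mathcal F=T+2\Lambda .
$$

At $Qy^2=4$ we have $T=2\Lambda-16/\sqrt Q$, which is negative because $Q\Lambda^2<64$. We can therefore pick $y_1$ with $2<Qy_1^2<4$ and $T(y_1)<0$. We keep $\mu=1$ on $[0,y_1]$.

*Second step.* Pick any $y_2>y_1$, however large. Continue $\mu$ to $[y_1,y_2]$ within the band

$$
\tfrac14Qy^2<\mu<\tfrac12Qy^2 ,
$$

making it constant near $y_2$. This is possible because both edges of the band increase and $\mu(y_1)$ lies between them. In the band $P'>0$, so $P_2\equiv P(y_2)>0$.

*Third step.* Choose a constant $M\ge4Qy_2^2$ with $M^2>8P_2/y_2$. Then choose $\eta>0$ so small that

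$$
\eta<y_2/2,\qquad \eta M^2<P_2,\qquad Q(y_2+\eta)^2<4\mu(y_2).
$$

Raise $\mu$ to $M$ on $[y_2,y_2+\eta]$ and keep it constant afterwards. For $y\le2y_2$ we have $Qy^2\le M$. During the rise $|P'|\le M^2$, so $0<P<2P_2$. After it $P'\le-M^2/2$. Hence $P$ has a simple first zero $y_b$, with $y_2+\eta<y_b<2y_2$.

On all of $[0,y_b]$ we have $\mu'\ge0$ and

$$
Qy^2<4\mu ,\tag{19}
$$

so Eq. (18) gives $T'<0$. The resulting $\mathcal F$ is affine near both ends of its range, and we extend it affinely to the real line. The KR density at the bounce exceeds $Qy_2^3/2\kappa^2$. We have shown:

*For every $\Lambda>0$ and $8<Q\Lambda^2<64$ there is a smooth Lagrangian, with $\mathcal F_T\ge1$ everywhere and $\mathcal F=T+2\Lambda$ for $T\ge0$, that has a causally geodesically complete bounce between two de Sitter phases. It can be chosen so that the KR density at the bounce exceeds any given value.*

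These solutions have $T\to2\Lambda>0$. The constants in Eqs. (12) and (13) therefore cannot be lowered.

Once the Lagrangian is fixed, the bounce needs neither exact isotropy nor an exact value of the flux. For diagonal Bianchi IX metrics with $a^3=a_1a_2a_3$, the motion follows from $-a^3\mathcal F(q-R)-Q/a^3$ at zero energy. The determinant of its velocity Hessian is a nonzero multiple of $\mu^2(\mu+2q\mathcal F_{TT})$. On our solution, Eqs. (18) and (19) give

$$
\mu+12H^2\mathcal F_{TT}=\frac{3(4\mu-Qy^2)}{-T'}>0 .\tag{20}
$$

Solutions thus depend continuously on the data and on $Q$ over any finite time. All nearby solutions reach a time at which $K>0$, $T>0$ and $a^2>6/\Lambda$. While $T>0$, Einstein's equations hold, and $R\le6/a^2$ implies

$$
q\ge2\Lambda-6/a^2>0,\qquad T\ge2\Lambda-12/a^2>0 .
$$

The three conditions therefore persist. By Wald's theorem [17], an expanding Bianchi IX universe with $\Lambda>3/a^2$, whose matter obeys the strong and dominant energy conditions, expands forever and approaches de Sitter space. The same argument applies to the past. Complete bounces thus fill an open set of diagonal Bianchi IX data and fluxes.

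### B. Cubic bounce

There is also an elementary solution. Let $n>2$, $H_\infty>0$ and $c>0$, and define

$$
y_b=(2n+1)H_\infty^2,\qquad u=y/y_b,\qquad Qy_b^3=2cH_\infty^2\,n(n-1)(n-2).
$$

We take

$$
H^2=H_\infty^2(1-u),\qquad \mu=c\Big[1-nu+\tfrac12n(n-1)u^2\Big].
$$

The first of Eqs. (17) reduces to $n\mu+(1-u)\,d\mu/du=\frac c2n(n-1)(n-2)u^2$, which holds identically. The other two give

$$
\mathcal F=12cH_\infty^2\Big[1-(n+1)u+\frac{(n+1)n}2u^2-\frac{(n+1)n(n-1)}6u^3\Big],\qquad
u=\frac{6H_\infty^2-T}{12(n+1)H_\infty^2}.\tag{21}
$$

The constant $c$ is fixed by $\mathcal F_T(0)=1$. The solution is

$$
a(t)=\frac{\cosh H_\infty t}{H_\infty\sqrt{2n+1}},\qquad
\kappa^2\rho_{\rm KR}=\frac{cH_\infty^2\,n(n-1)(n-2)}{\cosh^6H_\infty t}.\tag{22}
$$

As a quadratic in $u$, $\mu/c$ has discriminant $n(2-n)<0$. Hence $\mathcal F_T>0$ for all real $T$. Similarly,

$$
\frac{4\mu-Qy^2}c=4-4nu+\frac{2n(n-1)(n+3)}{2n+1}u^2
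$$

has discriminant $48n(2-n)/(2n+1)<0$, so Eqs. (19) and (20) hold. The ratio of the KR density at the bounce to the late-time effective density $3cH_\infty^2/\kappa^2$ is $n(n-1)(n-2)/3$, which can be arbitrarily large.

## V. Perturbations through the bounce

The linearized theory on curved FLRW backgrounds was studied in Ref. [19]. We need a form of it that is regular at $H=0$. Define

$$
\epsilon=\frac{Qy^3}{2\mu},\qquad s=\frac{d\ln\mu}{d\ln a},\qquad\text{so that}\qquad \dot H=y-\epsilon-sH^2 .\tag{23}
$$

Equation (19) says that $\epsilon<2y$. The models of Sec. IV A have $s\le0$. For the cubic model,

$$
(2-s)\mu/c=2-4nu+3n(n-1)u^2 ,
$$

which is non-negative for $n\ge3$. We restrict to this range, so that $s\le2$ in both families.

### A. Local Lorentz modes

We do not assume that the perturbed tetrad is aligned. Where $\dot\mu\ne0$, choose the gauge $\delta T=0$ and write $n^a=(1,\theta^A)$. Equation (5) becomes $d\theta_A\wedge e^A=0$ on each slice.

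The background triad obeys $de^A=(2/a)\star e^A$ for a suitable orientation. The one-form $\theta=\theta_Ae^A$ therefore satisfies $({\rm curl}-2/a)\,\theta=0$. On the sphere, curl vanishes on exact forms. On coexact forms its eigenvalues are $\pm(j+1)/a$, each with multiplicity $j(j+2)$, for $j\ge1$. The kernel of ${\rm curl}-2/a$ is thus spanned by the three $e^A$. It follows that $\theta^A=\theta^A(t)$, and *every linear perturbation is aligned*.

The condition $D_ie_A^i=0$ is an equation for the rotation of the triad. It involves the same operator, with a source built from the metric perturbation. The source is orthogonal to the kernel because a divergence integrates to zero. The equation can therefore always be solved, and it does not restrict the metric.

On time intervals where $\mu$ is constant, the linearized equations are Einstein's and the local Lorentz frame is arbitrary. The equations below hold there with $s=0$, and they extend to the remaining times by continuity.

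### B. Tensor and vector modes

Put $\lambda=\ell(\ell+2)$. Tensor harmonics have $\ell\ge2$. By Eq. (4), their amplitude $\chi$ has a Lagrangian equal to a positive multiple of $a^3\mu(\dot\chi^2-y\lambda\chi^2)$. They have positive kinetic energy and travel at the speed of light. Moreover,

$$
\frac d{dt}\big(a^2\dot\chi^2+\lambda\chi^2\big)=-2(2+s)H\,a^2\dot\chi^2 .
$$

Since $s\to0$ at large $|t|$, each mode is bounded for all time.

The KR field is dual to a scalar, so the vector momentum constraint has no source. As in GR, vector perturbations of the metric are then pure gauge.

### C. Scalar modes

The mode $\ell=0$ changes only the flux and the origin of time, and it is regular by Eq. (20). The mode $\ell=1$ is pure gauge. For $\ell\ge2$, put $L=\lambda-3\ge5$ and $r=3\epsilon/(yL)>0$.

Let $\Psi$ be the curvature potential in Newtonian gauge, and let $\dot\phi\,U$ be the perturbation of the dual scalar $\phi$ in that gauge. Appendix A shows that

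$$
\dot\Psi=-H\Psi-\epsilon U-2sHZ,\qquad
\dot U=\Big(\frac{yL}\epsilon-1\Big)\Psi-sZ,\qquad
Z=\frac{\Psi+rHU}{2+r}.\tag{24}
$$

All coefficients are smooth through the bounce. The Appendix also shows that the symplectic form of $2\kappa^2S$ is $4L\,d\Pi\wedge dU$, with $\Pi=a\mu\Psi$. Together these determine the reduced action,

$$
2\kappa^2S_2=4L\int dt\,\Big[\Pi\dot U-\frac{\mathcal A\,\Pi^2}{2a\mu}-\frac{a\mu\,\mathcal B\,U^2}2+\mathcal C\,\Pi U\Big],\tag{25}
$$

where

$$
\mathcal A=\frac{yL}\epsilon-1-\frac s{2+r},\qquad \mathcal B=\epsilon+2H\mathcal C,\qquad \mathcal C=\frac{srH}{2+r}.
$$

From $\epsilon<2y$, $L\ge5$ and $s\le2$ we get $\mathcal A>\frac52-1-1>0$. *There is no scalar ghost at any time or wavelength.*

At large $L$ we have $\mathcal C=O(1/L)$ and $\mathcal A\mathcal B=L/a^2+O(1)$, so the sound speed is one. More precisely, consider

$$
E=\frac{yL}{\epsilon}\frac{\Pi^2}{a\mu}+a\mu\epsilon\,U^2 .
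$$

In $\dot E$ the cross terms of order $L\,\Pi U$ cancel. On each finite time interval, $|\dot E|\le CE$ with $C$ independent of $\ell$. *There is no gradient instability.*

At late times $\mathcal A=O(a^4)$, while $\mathcal B$ and $\mathcal C$ are $O(a^{-6})$. The variable $X=U/a^3$, which is proportional to $\delta\phi$, then obeys

$$
\dot X=-\big[3H+O(a^{-6})\big]X+O(1)\,\Pi,\qquad \dot\Pi=O(a^{-6})\,\Pi+O(a^{-2})\,X .
$$

Since $H$ tends to a positive constant, the first equation bounds $|X(t)|$ by a constant times $1+\sup_{0\le t'\le t}|\Pi(t')|$. Because $a^{-2}$ is integrable, Gronwall's inequality applied to the second then bounds $\Pi$. Time reversal covers the past. *For each mode with $\ell\ge2$, both $\Psi$ and $\delta\phi$ are bounded for all time.*

It remains to examine the tetrad itself. In Newtonian gauge its timelike leg is tilted by the gradient of $Z/H$. For the cubic model this generically has a simple pole at the bounce, although the metric and the KR field stay regular.

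In the models of Sec. IV A, $\mathcal F$ is affine near the bounce. The tilt does not enter the field equations there, and it can be cut off smoothly. *In those models every perturbation crosses the bounce with all sixteen tetrad components smooth.*

## VI. Discussions and conclusion

An aligned bounce without a ghost graviton takes place at $T<0$, while a nearly flat expanding universe has $T>0$. On the slice that separates the two, the nonlinear part of the Lagrangian drops out. This gives both the topological obstruction and the flux bound. Table I compares the outcome with GR.

| | GR | Ghost-free $\mathcal F(T)$ |
|---|---|---|
| Supremum of $Q\Lambda^2$ | $8$ | $64$ |
| Supremum of $\kappa^2\rho_{\rm KR}/\Lambda$ at the bounce | $1/2$ | $\infty$ |

**Table I.** Closed FLRW bounces between two de Sitter phases, with the KR field as the only matter. The last column ranges over all Lagrangians obeying Eq. (2).

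The link between a bounce and the absence of the KR field, proposed in Ref. [3], thus holds in a stronger form. It does not depend on choosing the matter bounce or any other scale factor. The KR density can be arbitrarily large at the bounce, and its present value must still obey Eq. (13).

The results have three limitations. First, Sec. III assumes an aligned tetrad. We proved that alignment is automatic for linear perturbations of the closed universe, but not for large ones. Second, our stability results are linear, apart from the Bianchi IX statement. They do not settle the possible strong coupling of extra modes in $F(T)$ gravity [19,20]. Third, the explicit solutions contain no radiation era. A realistic history would need inflation and reheating after the bounce, which we have not constructed, although Eq. (13) applies to any such history.

## Appendix A: Scalar perturbation equations

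Let $\phi/\kappa$ be the canonical scalar dual to the KR field, so that $\dot\phi^2=Qy^3=2\mu\epsilon$. In the aligned slicing write

$$
ds^2=-(1+2A)dt^2+2\,\partial_iB\,dt\,dx^i+a^2(1+2\psi)\,d\Sigma^2,\qquad \delta\phi=\dot\phi\,\xi ,
$$

where $d\Sigma^2$ is the metric of the unit sphere. For a harmonic on which its Laplacian equals $-\lambda$,

$$
\delta K=3(\dot\psi-HA)+y\lambda B,\qquad \delta q=4H\,\delta K,\qquad \delta R=4yL\psi,
$$

$$
\Delta\equiv\frac{\delta\rho}{2\rho}=\dot\xi-3H\xi-A .
$$

Equation (6), Eq. (8), the momentum constraint and the trace-free spatial equation from Eq. (4) give, in that order,

$$
H\,\delta K=yL\psi,\tag{A1}
$$

$$
\epsilon\,\Delta=2yL\psi,\tag{A2}
$$

$$
\dot\psi-HA+yB=-\epsilon\,\xi,\tag{A3}
$$

$$
\dot B+(1+s)HB+A+\psi=0\qquad(\ell\ge2).\tag{A4}
$$

Where $\mu$ is constant and $H\neq0$, Eq. (A1) is simply a choice of slicing. From Eq. (A3) we get $\delta K=yLB-3\epsilon\xi$.

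For $\ell=1$ we have $L=0$, and a spatial gauge transformation removes $\psi$. Equations (A1)–(A3) then give $\xi=A=B=0$.

For $\ell\ge2$, Eqs. (A1) and (A2) become

$$
\psi=H(B-r\xi),\qquad \Delta=6\psi/r .\tag{A5}
$$

Introduce the gauge-invariant variables $\Psi=\psi+HB$, $\Phi=A+\dot B$ and $U=\xi+B$. The first of Eqs. (A5) is equivalent to $HB=Z$. Using Eq. (23), we can write Eq. (A4), Eq. (A3) and the definition of $\Delta$ as

$$
\Phi=-\Psi-sZ,\qquad \dot\Psi-H\Phi=-\epsilon U-sHZ,\qquad \dot U=\frac6r(\Psi-Z)+3HU-3Z+\Phi .
$$

Eliminating $\Phi$ and using $(2+r)Z=\Psi+rHU$ yields Eq. (24).

Conversely, a solution of Eq. (24) defines $B=Z/H$, and with it a solution of Eqs. (A1)–(A4). The scalar field equation is

$$
\frac d{dt}(\Delta+3\psi)+y\lambda U=0,\qquad\text{where}\qquad \Delta+3\psi=\Big(\frac3r+3\Big)\Psi-3HU .
$$

Using $\dot r=-(4+s)Hr$ with Eqs. (23) and (24), its left side becomes

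$$
\frac{3sH}r\big[\Psi+rHU-(2+r)Z\big]=0 .
$$

The trace of the spatial equations then follows from the invariance of Eq. (4) under spatial diffeomorphisms. Equation (24) is therefore equivalent to the full scalar system.

Finally we evaluate the symplectic form. The term containing $b$ in Eq. (4) has no time derivatives of the perturbations and does not contribute. The gravitational part is proportional to $d(\delta K)\wedge d\psi$, which vanishes by Eq. (A1). The momentum of $\phi$ in $2\kappa^2S$ has perturbation $2a^3\dot\phi\,(\Delta+3\psi)$. Equation (A5) gives $d\Psi\wedge dU=(2+r)\,d\psi\wedge d\xi$, so the form is

$$
4a^3\mu\epsilon\;d(\Delta+3\psi)\wedge d\xi=\frac{12a^3\mu\epsilon}r\,d\Psi\wedge dU=4L\,d\Pi\wedge dU .
$$

## References

1. M. Kalb and P. Ramond, Phys. Rev. D **9**, 2273 (1974).
2. T. Paul, *Antisymmetric tensor fields in modified gravity: a summary*, arXiv:2009.07732.
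3. K. K. Nair and M. T. Arun, *Kalb-Ramond field induced cosmological bounce in generalized teleparallel gravity*, arXiv:2112.11945.
4. Y.-F. Cai, S.-H. Chen, J. B. Dent, S. Dutta and E. N. Saridakis, Class. Quantum Grav. **28**, 215011 (2011).
5. M. Hohmann, L. Järv and U. Ualikhanova, Phys. Rev. D **96**, 043508 (2017).
6. J. Amorós, J. de Haro and S. D. Odintsov, Phys. Rev. D **87**, 104037 (2013).
7. T. Qiu, K. Tian and S. Bu, arXiv:1810.04436.
8. M. A. Skugoreva and A. V. Toporensky, Eur. Phys. J. C **80**, 1054 (2020).
9. A. Casalino, B. Sanna, L. Sebastiani and S. Zerbini, arXiv:2010.07609; for the open tetrad see also M. Hohmann, arXiv:2008.12186.
10. D. A. Easson, arXiv:2604.27103; N. L. Burwig and D. A. Easson, arXiv:2605.18965.
11. Ö. Güngör and G. D. Starkman, arXiv:2011.05133.
12. S. E. Aguilar-Gutierrez, T. Hertog, R. Tielemans, J. P. van der Schaar and T. Van Riet, arXiv:2306.13951; M. Gutperle and W. Sabra, Nucl. Phys. B **647**, 344 (2002).
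13. C. Li, Y. Cai, Y.-F. Cai and E. N. Saridakis, arXiv:1803.09818.
14. R. Ferraro and F. Fiorini, Phys. Lett. B **702**, 75 (2011).
15. R. Schoen and S.-T. Yau, Ann. Math. **110**, 127 (1979); M. Gromov and H. B. Lawson, Publ. Math. IHÉS **58**, 83 (1983).
16. G. J. Galloway and E. Ling, Commun. Math. Phys. **360**, 611 (2018).
17. R. M. Wald, Phys. Rev. D **28**, 2118 (1983).
18. Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).
19. S. Bahamonde, K. F. Dialektopoulos, M. Hohmann, J. Levi Said, C. Pfeifer and E. N. Saridakis, arXiv:2203.00619.
20. J. Beltrán Jiménez, A. Golovnev, T. Koivisto and H. Veermäe, Phys. Rev. D **103**, 024054 (2021).
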